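# THE BRACKET CONDITION FOR THE EQUIVALENCE OF VISCOSITY AND DISTRIBUTIONAL SUBSOLUTIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson identified the viscosity and the distributional subsolutions of a convex subequation which is regular and second-order complete. We replace second-order completeness by a bracket condition that admits parabolic, subelliptic and first-order subequations. This condition is necessary and sufficient for constant or real-analytic coefficients. For smooth coefficients it is the weakest sufficient condition of finite order. We also show that, under second-order completeness, regularity can be dropped once the class of test functions is suitably enlarged.

**TABLE OF CONTENTS**

1. Introduction.
2. Systems of Linear Inequalities and Their Vector Fields.
3. Reduction to One Operator by Adding a Variable.
4. The Bracket Condition is Sharp.
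5. Subequations Which are Not Smooth.
6. The Linear Case: Hypoelliptic Operators.
7. The Linear Case: Continuous Coefficients.

Appendix A. Formal Integral Submanifolds.

## 1. Introduction.

A convex constraint $F$ on the 2-jets of functions on a manifold $X$ amounts to a family of linear differential inequalities. It can be imposed on upper semi-continuous functions, using test functions, or on distributions, using integration by parts. Call the resulting classes $F^{\rm visc}(X)$ and $F^{\rm dist}(X)$. Harvey and Lawson [HL, Thm. 1.1] identified the two when $F$ is *regular* and *second-order complete*. The latter hypothesis excludes the heat equation, the sub-Laplacians and all first-order inequalities. This paper finds the right replacement for it, and also shows how to do without regularity.

A **pair** $(L,\lambda)$ consists of a function $\lambda$ and an operator, both defined on an open subset of $X$, with

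$$L=\sum a^{ij}\partial_i\partial_j+\sum b^j\partial_j+c,\qquad a\ge 0,\quad c\le 0 \tag{1.1}$$

in local coordinates. The pair **contains** $F$ if the inequality $Lu\ge\lambda$ holds for all jets in $F$. We call $F$ **smooth** if it is cut out by the smooth pairs containing it. This is the property which regularity is used to supply in [HL] (see Example 5.3). The **fields** of $L$ are

$$Y_i=\sum_j a^{ij}\partial_j\quad(1\le i\le n),\qquad Y_0=\sum_j\Big(b^j-\sum_i\partial_ia^{ij}\Big)\partial_j. \tag{1.2}$$

We call $F$ **bracket generating** if the fields of all the smooth pairs containing $F$, together with their iterated brackets, span every tangent space. For smooth $F$, second-order completeness is the special case where the fields $Y_1,\dots,Y_n$ of these pairs already span.

Members of $F^{\rm visc}(X)$ are required to be finite on a dense set. For $u\in L^1_{\rm loc}$ put

$$u^\sharp(x)=\lim_{r\searrow0}\ \operatorname*{ess\,sup}_{B_r(x)}u .$$

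**THEOREM 1.1.** *Let $F$ be a smooth convex subequation on $X$ which is bracket generating.*

(A) *If $u\in F^{\rm visc}(X)$, then $u\in L^1_{\rm loc}(X)$, $u=u^\sharp$ everywhere, and $u\in F^{\rm dist}(X)$.*

(B) *If $u\in F^{\rm dist}(X)$, then $u\in L^1_{\rm loc}(X)$, $u^\sharp=u$ almost everywhere, and $u^\sharp\in F^{\rm visc}(X)$.*

By (A), the representative in (B) is unique. We say that **the equivalence holds** if (A) and (B) are true on every open subset of $X$. Theorem 1.1 covers, for example, parabolic Bellman inequalities, Kolmogorov operators, horizontal convexity on Carnot groups, and monotonicity along a bracket generating family of vector fields. It holds for any system of smooth pairs (Theorem 3.1), and it has a converse.

**THEOREM 1.2.** *Let $F$ be a convex subequation cut out by a system $\mathcal F$ of smooth pairs, all defined on $X$.*

(a) *If the operators in $\mathcal F$ are real-analytic, then the equivalence holds for $F$ if and only if $\mathcal F$ is bracket generating.*

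(b) *In general, $\mathcal F$ is bracket generating at $x_0$ if and only if there is an $N$ such that the equivalence holds near $x_0$ for every system whose members have the same $N$-jets at $x_0$ as those of $\mathcal F$.*

**Corollary 1.3.** *Let $F$ be a convex subequation with constant coefficients on $\mathbf R^n$. The equivalence fails if and only if there is a proper subspace $W\subset\mathbf R^n$ such that membership of a jet $(r,p,A)$ in $F$ depends only on $(r,p|_W,A|_W)$.*

We do not obtain a criterion for an individual $C^\infty$ subequation that degenerates to infinite order. Examples 4.2 and 4.3 rule out the two obvious candidates. The corresponding question for hypoellipticity is discussed in [Ch].

If $F$ is not smooth, there may be too few smooth pairs to detect it, and $F^{\rm dist}$ can contain point masses. One must then use continuous pairs. For an elliptic pair we test against those $\phi\ge0$ in $L^2$ for which $L^*\phi$ is smooth. This is the usual notion when $L$ is smooth. It defines a class $F^{\rm weak}(X)$ of distributions (Def. 5.1), for which no regularity is needed.

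**THEOREM 1.4.** *Let $F$ be any second-order complete convex subequation. Then* (A) *and* (B) *hold with $F^{\rm weak}$ in place of $F^{\rm dist}$. Every viscosity subsolution which is not identically $-\infty$ on a component lies in $L^q_{\rm loc}$ for all $q\in(1,\infty)$ with $(n-2)q<n$. If $F$ is smooth, then $F^{\rm weak}=F^{\rm dist}$.*

The proof in [HL] writes $F$ as an intersection of elliptic inequalities. Nothing of this kind is possible in Theorem 1.1. For the subequation $\{\partial_1u\ge0,\ \partial_2u\ge0\}$ on $\mathbf R^2$, no containing operator is even hypoelliptic. The remedy is to add a variable $s$ whose diffusion keeps changing the mixture of the given operators. Write $\tilde u(x,s)=u(x)$.

**THEOREM 1.5. (Reduction)** *Let $(L_l,\lambda_l)$, $1\le l\le m$, be a bracket generating system of smooth pairs on $V\subset\mathbf R^n$. For $t_1,\dots,t_m>0$ define, on $V\times\mathbf R$,*

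$$\tilde L=\partial_s^2+\sum_l t_le^{ls}L_l,\qquad \tilde\lambda=\sum_l t_le^{ls}\lambda_l .$$

*Then the single operator $\tilde L$ is bracket generating, and hence hypoelliptic. In both the viscosity and the distributional sense,*

$$L_lu\ge\lambda_l\ \text{ for all } l\quad\iff\quad\tilde L\tilde u\ge\tilde\lambda\ \text{ for all } t_1,\dots,t_m>0 .$$

### The Linear Case.

Two linear theorems remain. Theorem 6.1 treats hypoelliptic operators such as $\tilde L$, and Theorem 7.1 treats elliptic operators with continuous coefficients. In both, the representative is $u^\sharp$, which does not depend on the operator. As in [HL], this is what allows the linear results to be assembled.

**Some Historical Remarks.** For continuous functions, the equivalence for degenerate linear operators is due to Lions [L] and Ishii [I]. The potential theory of Hörmander's operators [Ho$_1$] was developed by Bony [Bo] and Hervé–Hervé [HH]; see also Bonfiglioli–Lanconelli [BL]. Theorem 6.1 is close to these works, and the elliptic regularization in its proof follows Bony. Horizontal convexity in the distributional sense is studied by Magnani–Scienza [MS].

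The operator $\tilde L$ is modelled on Kolmogorov's example. Theorem 1.2(a) parallels the characterization of hypoellipticity for analytic coefficients in [OR], and rests on Nagano's theorem [N]. Adjoint solutions and Green's functions for non-smooth coefficients were studied by Bauman [Ba] and Escauriaza [E], and Lemma 7.2 is an estimate of that type. The comparison argument in Lemma 7.3 adapts ideas from [CCKS] and [K].

## 2. Systems of Linear Inequalities and Their Vector Fields.

Following [HL], a **subequation** is a closed set $F\subset J^2(X)$ with three properties.

- (P) $F$ is stable under adding non-negative quadratic forms.
- (N) $F$ is stable under adding non-positive constants.
- (T) $F=\overline{\operatorname{Int}F}$, $F_x=\overline{\operatorname{Int}F_x}$, and $\operatorname{Int}F_x=(\operatorname{Int}F)_x$.

Our subequations have non-empty convex fibres. By (P) and (N), a linear functional that is bounded below on $F_x$ has the signs in (1.1). The subequation is **second-order complete** if no fibre $F_x$ is invariant under adding all real multiples of $e\otimes e$ for some covector $e\neq0$. This is the form of the condition given in [HL, Lemma 7.1].

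Let $u$ be upper semi-continuous with values in $[-\infty,\infty)$. A test function for $u$ at $x$ is a $C^2$ function $\varphi$ with $u\le\varphi$ near $x$ and $u(x)=\varphi(x)$. We call $u$ a **viscosity subsolution** of $F$, or of a pair, if the jets of all its test functions satisfy the constraint.

We use two standard facts for continuous pairs [CIL]. The maximum of two viscosity subsolutions is again one. If the $u_j$ are viscosity subsolutions, locally uniformly bounded above, then so is their **upper limit**

$$U(x)=\limsup_{j\to\infty,\ y\to x}u_j(y).$$

A **system** $\mathcal F$ is a collection of smooth pairs. The class $\mathcal F^{\rm visc}$ consists of their common viscosity subsolutions which are finite on a dense set. The class $\mathcal F^{\rm dist}$ consists of the distributions $u$ with $Lu\ge\lambda$ for all $(L,\lambda)\in\mathcal F$. For a subequation, $F^{\rm dist}$ is defined by the system of all smooth pairs containing $F$.

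The finiteness requirement is needed. The function equal to $0$ for $t\le0$ and to $-\infty$ for $t>0$ is a viscosity subsolution of $u_{xx}-u_t\ge0$.

A system is **bracket generating at $x$** if the fields of its members defined at $x$, and their iterated brackets, span $T_xX$. Note that

$$Lu=\operatorname{div}(a\,du)+Y_0u+cu .$$

Changing the volume form, or conjugating $L$ by a positive function, alters $Y_0$ by a field of the form $a\,df$. Passing to the formal adjoint $L^*$ replaces $Y_0$ by $-Y_0$. Hence the $C^\infty$-module spanned by the fields is independent of coordinates and is unchanged by these operations. So is the bracket condition.

We use the following extension of Hörmander's theorem ([OR, Ch. II]; see also [Ho$_2$, §22.2]).

**THEOREM 2.1. (Oleinik–Radkevich)** *Let $L$ have real smooth coefficients, with $a\ge0$ and $c$ arbitrary. If $L$ is bracket generating at every point, then a distribution $u$ is smooth on every open set where $Lu$ is smooth.*

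## 3. Reduction to One Operator by Adding a Variable.

**Proof of Theorem 1.5.** Let $Y_i^l$ be the fields of $L_l$. The fields of $\tilde L$ are $\partial_s$ and $Z_i=\sum_l t_le^{ls}Y_i^l$ for $0\le i\le n$. We have

$$(\operatorname{ad}\partial_s)^jZ_i=\sum_l l^j\,t_le^{ls}Y_i^l .$$

The Vandermonde matrix $(l^j)$ is invertible, so each $e^{ls}Y^l_i$ lies in the Lie algebra generated by the fields of $\tilde L$. An iterated bracket of the $e^{ls}Y_i^l$ is a positive function of $s$ times the corresponding bracket of the $Y_i^l$. Thus $\tilde L$ is bracket generating.

Suppose $u$ is a viscosity subsolution of each pair, and $\varphi$ is a test function for $\tilde u$ at $(x,s)$. Then $\varphi(\cdot,s)$ is a test function for $u$ at $x$, and $\varphi(x,\cdot)$ has a local minimum at $s$. Hence $\tilde L\varphi\ge\tilde\lambda$ at $(x,s)$.

Conversely, a test function $\varphi$ for $u$ at $x$ is one for $\tilde u$ at $(x,0)$. This gives $\sum t_l(L_l\varphi-\lambda_l)(x)\ge0$. Now let all but one of the $t_l$ tend to $0$.

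For distributions, $\tilde L\tilde u-\tilde\lambda=\sum t_le^{ls}(L_lu-\lambda_l)$. One implication is clear. For the other, pair with $\phi(x)\psi(s)$, where $\phi,\psi\ge0$, and take the same limit. ∎

**THEOREM 3.1.** *The equivalence holds for every bracket generating system $\mathcal F$.*

**Proof.** Fix a point $x_0$ and a member $(L_1,\lambda_1)$ defined there. Add finitely many members so that $L_1,\dots,L_m$ are bracket generating on a coordinate neighborhood $V$ of $x_0$. By Theorem 1.5, the linear Theorem 6.1 applies to each $(\tilde L,\tilde\lambda)$, with $s$ as the first coordinate. Note that $\tilde u$ is locally integrable if and only if $u$ is, and that then $(\tilde u)^\sharp(x,s)=u^\sharp(x)$.

If $u\in\mathcal F^{\rm visc}$, then $\tilde u$ is a viscosity subsolution of each $(\tilde L,\tilde\lambda)$ and is finite on a dense set. By Theorem 6.1(A), $u\in L^1_{\rm loc}(V)$, $u=u^\sharp$ on $V$, and $\tilde L\tilde u\ge\tilde\lambda$ as distributions. By Theorem 1.5, $L_1u\ge\lambda_1$ as distributions on $V$.

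If $u\in\mathcal F^{\rm dist}$, then Theorem 6.1(B) shows that $u\in L^1_{\rm loc}(V)$ and $u^\sharp=u$ almost everywhere. It also shows that $u^\sharp$, viewed on $V\times\mathbf R$, is a viscosity subsolution of each $(\tilde L,\tilde\lambda)$. By Theorem 1.5, $u^\sharp$ is a viscosity subsolution of $(L_1,\lambda_1)$ on $V$.

The point $x_0$ and the member $(L_1,\lambda_1)$ were arbitrary. ∎

**Proof of Theorem 1.1.** Apply Theorem 3.1 to the system of all smooth pairs containing $F$. Since $F$ is smooth, this system has the same viscosity subsolutions as $F$. ∎

## 4. The Bracket Condition is Sharp.

Take coordinates $(y,z)\in\mathbf R^d\times\mathbf R^{n-d}$ with $d<n$, and let $S=\{z=0\}$. Call $L$ **tangential** if the blocks $a^{yz}$, $a^{zz}$ and $b^z$ vanish on $S$.

**Lemma 4.1.** *If all the operators of a system are tangential and the system has a smooth subsolution $\varphi$, then* (A) *fails.*

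**Proof.** Let $u=\varphi$ on $S$ and $u=\varphi-1$ off $S$. This function is upper semi-continuous. It is a subsolution off $S$ because $c\le0$. If $\psi$ is a test function at $x\in S$, then $(\psi-\varphi)|_S$ has a local minimum $0$ at $x$. Since $L$ is tangential, $L\psi(x)\ge L\varphi(x)\ge\lambda(x)$. Thus $u$ is a viscosity subsolution, but $u^\sharp=\varphi-1\ne u$. ∎

**Proof of Theorem 1.2.** The bracket condition at $x_0$ is open and involves only finitely many derivatives of finitely many operators. So Theorems 1.1 and 3.1 show that it is sufficient in both (a) and (b).

Suppose it fails at $x_0$. By (T), the fibre $F_{x_0}$ contains an interior point of $F$. Any smooth $\varphi$ with this jet at $x_0$ is a subsolution near $x_0$. Let $S$ be the submanifold of Lemma A.1, and choose coordinates centered at $x_0$ with $S=\{z=0\}$. We work on a small box $|y|,|z|\le\rho<1$, which does not depend on the operator. Call a function on $S$ *flat* if it vanishes to infinite order at $0$.

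Let $(L,\lambda)\in\mathcal F$. By Lemma A.1, the restrictions to $S$ of $a^{yz}$, $a^{zz}$ and $b^z-\sum_i\partial_ia^{iz}$ are flat. Hence so is that of $\partial_ya^{yz}$. A smooth function $f\ge0$ satisfies $|df|^2\le Cf$ on compact sets. Applying this to $f=a^{zz}(\zeta,\zeta)$ for fixed $\zeta$ shows that $\partial_za^{zz}|_S$ is flat. Therefore $b^z|_S$ is flat.

In case (a) we may take $S$ and the coordinates to be analytic. All these restrictions then vanish identically, and Lemma 4.1 applies.

For (b), fix $N$ and an even integer $M>N$. Let $E$ be the symmetric matrix with blocks

$$E^{yy}=0,\qquad E^{yz}=a^{yz}(y,0),\qquad E^{zz}=a^{zz}(y,0)+z\cdot\partial_za^{zz}(y,0).$$

Then $|E|\le C|y|^{3M}$. For $|\omega|=1$ and $0<t\le\rho$, consider the quadratic form

$$q_t(\xi,\eta)=(a-E)(y,t\omega)\,[(\xi,\eta/t)].$$

The $yz$-block of $a-E$ is $O(|z|)$ and its $zz$-block is $O(|z|^2)$. So the coefficients of $q_t$ are Lipschitz in $t$, uniformly down to $t=0$. For $t\ge|y|^M$, the inequality $a\ge0$ gives

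$$q_t\ge-C|y|^M(|\xi|^2+|\eta|^2).$$

By the Lipschitz bound, the same holds for $t<|y|^M$ with a larger $C$. Hence

$$a'=a-E+C|y|^M\operatorname{diag}(I_d,\ |z|^2I_{n-d})\ \ge\ 0 .$$

Define $L'$ by replacing $a$ with $a'$ and $b^z$ with $b^z-b^z(y,0)$, and put $\lambda'=\lambda+(L'-L)\varphi$. Then $L'$ is tangential, $L'\varphi\ge\lambda'$, and $(L',\lambda')$ has the same $N$-jet at $x_0$ as $(L,\lambda)$. Lemma 4.1 applies to the system of all the $(L',\lambda')$, on every small neighborhood of $x_0$. ∎

**Proof of Corollary 1.3.** By the Hahn–Banach Theorem, $F$ is cut out by the constant pairs containing it. Their fields commute and span the subspace $W_0$ generated by the vectors $b$ and the ranges of the matrices $a$. By Theorem 1.2(a), the equivalence holds exactly when $W_0=\mathbf R^n$.

Membership in $F$ depends only on restrictions to $W_0$. Conversely, suppose it depends only on restrictions to $W$, and let $e\perp W$. Then $F$ is invariant under adding multiples of $(0,e,0)$ and $(0,0,e\otimes e)$. So every containing pair has $b\cdot e=0$ and $\langle ae,e\rangle=0$, whence $ae=0$. Thus $W_0\subset W$. ∎

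**Example 4.2.** For an individual $C^\infty$ system the bracket condition is not necessary. Let $\alpha(x_1)$ vanish to infinite order at $0$, and be non-zero elsewhere. The system

$$\partial_1u\ge0,\qquad(\partial_1+\alpha\partial_2)u\ge0$$

on $\mathbf R^2$ is bracket generating exactly off the line $x_1=0$. In either sense, it says that $u$ is non-decreasing along two flows transversal to that line. Near the line, a subsolution is therefore squeezed between two of its translates. If it is upper semi-continuous, its values on the line are limits from the right. So the equivalence follows from Theorem 3.1 applied off the line.

**Example 4.3.** The absence of invariant submanifolds is not sufficient. On $\mathbf R^3$ let $v=-\sum\epsilon_j|x-x_j|^{-1}$, with $\{x_j\}$ dense and $\epsilon_j>0$ so small that $v(0)>-1$. Choose a smooth $\alpha\ge0$ which is positive exactly on the dense open set $\{v<-1\}$. On $\mathbf R^3\times\mathbf R$ let

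$$L=\Delta_x+\alpha(x)\partial_w^2 .$$

No submanifold of positive codimension is tangent to all the fields of $L$. Put $u(x,0)=\max\{v(x)+1,0\}$, and $u(x,w)=0$ for $w\neq0$. Where $u=0$, a test function has a local minimum. Where $u>0$, we have $\alpha=0$, and $u(\cdot,0)$ is subharmonic. So $u$ is a viscosity subsolution of $Lu\ge0$, but $u^\sharp=0\ne u$.

## 5. Subequations Which are Not Smooth.

A pair is **elliptic** if $a>0$. If $L$ has continuous coefficients and $\phi\in L^2$, then

$$L^*\phi=\sum\partial_i\partial_j(a^{ij}\phi)-\sum\partial_j(b^j\phi)+c\phi$$

is a well-defined distribution. On a manifold, $\phi$ is regarded as a density.

**Definition 5.1.** Let $(L,\lambda)$ be a continuous elliptic pair. A distribution $u$ satisfies $Lu\ge\lambda$ **weakly** if every point has a neighborhood $V$ such that

$$\langle u,L^*\phi\rangle\ge\int\lambda\phi$$

for all $\phi\ge0$ in $L^2$ with compact support in $V$ and with $L^*\phi$ smooth. The class $F^{\rm weak}(X)$ consists of the distributions satisfying this for every continuous elliptic pair containing $F$.

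If $L$ is smooth, these $\phi$ are smooth by elliptic regularity, and we recover the usual notion.

**Lemma 5.2.** *A second-order complete convex subequation is cut out by the continuous elliptic pairs containing it. Such pairs exist near every point.*

**Proof.** Trivialize $J^2(X)$ near $x_0$ and fix an inner product. Given $J_0\notin F_{x_0}$, let $\pi(x)$ be the point of $F_x$ nearest to $J_0$.

By (T), each point of any fibre $F_{x_1}$ can be approximated by jets that lie in $F_x$ for all $x$ near $x_1$. So $\operatorname{dist}(J_0,F_x)$ is upper semi-continuous in $x$. Since $F$ is closed and nearest points are unique, $\pi$ is continuous. Put

$$L_x=\langle\pi(x)-J_0,\ \cdot\ \rangle,\qquad\lambda(x)=L_x(\pi(x)).$$

This is a continuous pair which contains $F$ and excludes $J_0$ at $x_0$.

For each $e\ne0$, second-order completeness provides $J\in F_{x_0}$ and $t\in\mathbf R$ with $J+t\,e\otimes e\notin F_{x_0}$. A pair excluding this jet has $\langle a(x_0)e,e\rangle>0$. By compactness of the sphere, a finite sum $(L_0,\lambda_0)$ of such pairs is elliptic near $x_0$.

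Finally, if $(L,\lambda)$ excludes $J_0$, then so does the elliptic pair $(L+\epsilon L_0,\lambda+\epsilon\lambda_0)$ for small $\epsilon>0$. ∎

**Proof of Theorem 1.4.** By Lemma 5.2, a function is a viscosity subsolution of $F$ if and only if it is one for every continuous elliptic pair containing $F$. Apply Theorem 7.1 to each of these pairs. The representative $u^\sharp$ is the same for all of them, which proves (A), (B) and the integrability statement.

If $F$ is smooth, then for each $x$ and each $e\neq0$ some smooth containing pair has $\langle a(x)e,e\rangle>0$. So $F$ is bracket generating. Then $F^{\rm weak}$ and $F^{\rm dist}$ both consist of the distributions defined by members of $F^{\rm visc}$. ∎

**Example 5.3.** Smooth pairs do not suffice in Theorem 1.4. Let

$$F=\{\operatorname{tr}A+|x|\,p_1\ge|x|^4p_1^2\}.$$

A smooth pair containing $F$ near $0$ has $L=t\Delta+\beta\partial_1$ with $t\ge0$, and $\lambda\le0$. Minimizing over $p_1$ gives

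$$(\beta-t|x|)^2\le Ct|x|^4 .$$

Since $\beta$ is smooth, this forces $t(0)=0$. Then $t=O(|x|^2)$ and $\beta=O(|x|^3)$, so $L\delta_0=\Delta t(0)\,\delta_0\ge0\ge\lambda$. Hence $\delta_0\in F^{\rm dist}$.

In this example every stable operator, in the sense of [HL], extends locally with constant coefficients. So the regularity of [HL, Def. 8.5] has to be read as including a smooth extension of $\lambda$, which is how it is used there.

## 6. The Linear Case: Hypoelliptic Operators.

**THEOREM 6.1.** *Let $(L,\lambda)$ be a smooth pair on an open subset of $\mathbf R^n$. If $L$ is bracket generating and $a^{11}>0$, then* (A) *and* (B) *hold for the inequality $Lu\ge\lambda$.*

The assertions are local, and we work near the origin. Replace $u,L,\lambda$ by $u/\rho$, $\rho^{-1}L\rho$, $\lambda/\rho$, where $\rho=1-Kx_1^2$ and $K$ is large. We may then assume $c\le-1$ near $0$.

Regard a neighborhood of $0$ as part of a flat torus $T$. Take a cutoff $0\le\chi\le1$ for which $\{\chi=1\}$ is a small closed ball $\overline{B}_0$ about $0$, and set

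$$Q=\chi L+(1-\chi)(\Delta-1).$$

This operator is elliptic off $\overline B_0$ and agrees with $L$ to infinite order on $\overline B_0$. So it is bracket generating on $T$. Also $Q1\le-1$, and the coefficient of $\partial_1^2$ is positive. By Theorem 2.1, $k-Q$ and $k-Q^*$ are hypoelliptic for every $k\ge0$. Extend $\lambda$ smoothly from $\overline B_0$ to $T$.

**Lemma 6.2.** *The operators $k-Q$ and $k-Q^*$ are automorphisms of $C^\infty(T)$ and of $\mathcal D'(T)$. Their inverses $G_k$ and $G_k^*$ preserve positivity. For smooth $f$, both $kG_kf$ and $kG_k^*f$ converge uniformly to $f$ as $k\to\infty$.*

**Proof.** Let $\epsilon\ge0$ and $(k-Q-\epsilon\Delta)v=f$ with $v$ smooth. Looking at the extrema of $v$ gives $\|v\|_\infty\le\|f\|_\infty/(k+1)$, and shows that $v\ge0$ if $f\ge0$.

For $\epsilon>0$ the equation is elliptic, and hence solvable for every smooth $f$. A weak limit of the solutions as $\epsilon\to0$ solves $(k-Q)v=f$, and it is smooth by hypoellipticity. So $k-Q$ is bijective on $C^\infty(T)$, and $k-Q^*$ is injective.

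For smooth $f$, the functional $\phi\mapsto\int fG_k\phi$ is a measure $v$ with $(k-Q^*)v=f$. It is smooth by hypoellipticity. So $k-Q^*$ is also bijective on $C^\infty(T)$. The open mapping theorem and transposition give the statements about $\mathcal D'(T)$ and positivity.

Finally, $kG_kf-f=G_kQf$ and $kG_k^*f-f=G_k^*Q^*f$. Both are $O(1/k)$ by the maximum principle, which applies to $k-Q^*$ once $k>\max Q^*1$. ∎

**Lemma 6.3.** *There is a lower semi-continuous function $g_k\ge0$ on $T\times T$, continuous off the diagonal, with the following properties. For a measure $\mu\ge0$, the distribution $G_k\mu$ is the integrable function $\int g_k(\cdot,y)\,d\mu(y)$. For smooth $f$ and every $x$,*

$$G_kf(x)=\int g_k(x,y)f(y)\,dy .$$

**Proof.** The measure $G_k\delta_y$ is smooth off $y$. Let $g_k(\cdot,y)$ be its density there, and put $g_k(y,y)=0$.

Fix a closed ball $D$ and $\sigma>n/2$. By the closed graph theorem, $G_k$ maps the elements of $H^{-\sigma}$ supported in $D$ continuously into $C^\infty(T\setminus D)$. Since $y\mapsto\delta_y\in H^{-\sigma}$ is continuous, $g_k$ is continuous off the diagonal. It is then lower semi-continuous everywhere.

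The measure $\nu=G_k\delta_y$ has no atom at $y$. To see this, let $\phi_\epsilon(x)=\epsilon^2\phi((x-y)/\epsilon)$, where $\phi\in C^\infty_{\rm cpt}$ equals $x_1^2$ near $0$. The functions $(k-Q^*)\phi_\epsilon$ are uniformly bounded, and their supports shrink to $y$. Their value at $y$ is a negative constant independent of $\epsilon$. Their $\nu$-integrals equal $\phi_\epsilon(y)=0$. Hence $\nu(\{y\})=0$.

The formula for $G_k\mu$ now follows from Fubini's theorem. If $f$ is smooth and vanishes near $x$, the last formula holds at $x$ by continuity. So $G_k^*\delta_x$ has density $g_k(x,\cdot)$ off $x$. By the argument above it has no atom at $x$, which gives the formula for all smooth $f$. ∎

**Proof of Theorem 6.1(A).** Let $B$ be a ball about $0$ with $\overline B\subset B_0$. Subtracting a constant from $u$, and changing $\lambda$ accordingly, we may assume $u\le-1$ on $\overline B$. We claim that if $f\in C^\infty_{\rm cpt}(B)$ and $u\le f\le0$, then

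$$u\le G_k(kf-\lambda)+\Big(\max_{\partial B}G_k(\lambda-kf)-1\Big)^+\quad\text{on }B. \tag{6.1}$$

Let $w=G_k(kf-\lambda)$, and suppose $u-w$ has a positive maximum $m$ over $\overline B$. If it were attained at an interior point, then at that point

$$\lambda\le Q(w+m)\le\lambda+k(w-f)-m\le\lambda-(k+1)m ,$$

which is impossible. So it is attained on $\partial B$, and (6.1) follows.

We apply (6.1) to $f=\eta f_j$. Here the smooth functions $f_j\le0$ decrease to $u$ on $\overline B$, and $\eta\in C^\infty_{\rm cpt}(B)$ is a cutoff with $0\le\eta\le1$ which equals $1$ near $0$.

*Integrability.* Let $\omega(y)=\max_{x\in\partial B}g_1(x,y)$. The open set of $x\in B\setminus\{0\}$ with $g_1(x,0)>\omega(0)$ is non-empty. Otherwise $g=g_1(\cdot,0)$ would attain its maximum at a point of $T\setminus B$. There $0=(1-Q)g\ge2g$, which would give $G_1\delta_0=0$.

Choose $x_1$ in this open set with $u(x_1)>-\infty$. Take the support of $\eta$ so small that $g_1(x_1,y)-\omega(y)\ge\delta>0$ on it. Then (6.1) with $k=1$ gives

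$$\delta\int\eta|f_j|\le2\|\lambda\|_\infty-u(x_1).$$

By monotone convergence, $u$ is integrable near $0$.

*The remaining assertions.* The constant $-l$ is a subsolution for large $l$, because $c\le-1$. So the functions $\max\{u,-l\}$ are bounded subsolutions decreasing to $u$, and it suffices to treat bounded $u$.

On $\partial B$ we then have $|kG_k(\eta f_j)|\le\|u\|_\infty\,kG_k\eta$, which tends to $0$ uniformly as $k\to\infty$. So the last term of (6.1) vanishes for large $k$, independently of $j$. Letting $j\to\infty$ gives

$$u(x)\le\int g_k(x,y)\,(k\eta u-\lambda)(y)\,dy\qquad\text{for all }x\in B. \tag{6.2}$$

Let $\phi\ge0$ be smooth and supported where $\eta=1$. Integrating (6.2) against $k\phi$ gives

$$\int\lambda\,kG_k^*\phi\ \le\ \int\eta u\;k(kG_k^*\phi-\phi)\ =\ \int\eta u\;kG_k^*Q^*\phi .$$

As $k\to\infty$ this becomes $\int\lambda\phi\le\int u\,L^*\phi$.

Finally, suppose $u\le t\le0$ almost everywhere near $0$. There is a smooth $\psi$ with $\psi(0)=t$ and $\eta u\le\psi$ almost everywhere. By (6.2), $u(0)\le G_k(k\psi-\lambda)(0)\to t$. Thus $u(0)\le u^\sharp(0)$, and the reverse inequality holds by upper semi-continuity. ∎

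**Proof of Theorem 6.1(B).** With a cutoff $\eta$ as above, $\mu=\eta\,(Lu-\lambda)$ is a non-negative measure on $T$. Let

$$v(x)=\int g_0(x,y)\,d\mu(y).$$

Then $v$ is integrable and $Qv=-\mu$. Near $0$, the distribution $h=u+v$ solves $Lh=\lambda$, so it is smooth there.

Let $\mu_j\ge0$ be mollifications of $\mu$, and put $v_j=G_0\mu_j\ge0$. The functions $h-v_j$ are smooth subsolutions near $0$. Their upper limit, which we write as $h-v_*$, is a viscosity subsolution.

Since $v_j\to v$ as distributions, Fatou's lemma gives $v_*\le v$ almost everywhere. On the other hand, let $\gamma\le g_0$ be continuous on $T\times T$, and let $x_j\to x$. Then

$$\liminf v_j(x_j)\ge\int\gamma(x,y)\,d\mu(y).$$

Since $g_0$ is an increasing limit of such $\gamma$, we get $v_*\ge v$ everywhere. So the viscosity subsolution $h-v_*$ represents $u$ near $0$. By part (A), it equals $u^\sharp$. ∎

## 7. The Linear Case: Continuous Coefficients.

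**THEOREM 7.1.** *Let $(L,\lambda)$ be a continuous elliptic pair on an open subset of $\mathbf R^n$. Then* (A) *and* (B) *hold for $Lu\ge\lambda$, with distributional subsolutions understood as in Definition 5.1. A viscosity subsolution which is not identically $-\infty$ on any component lies in $L^q_{\rm loc}$ whenever $1<q<\infty$ and $(n-2)q<n$.*

Fix such a $q$, and choose $\beta>\max\{n-2,0\}$ with $q\beta<n$. Given a point $x_0$, make a linear change of coordinates so that $a(x_0)=I$. On a small enough ball $B_0$ about $x_0$ we then have, for all $z\in B_0$,

$$L|\cdot-z|^{-\beta}\ge0\ \text{ off } z,\qquad L|\cdot-z|^2\ge1. \tag{7.1}$$

Fix $p>\max\{n,2\}$. A **strong** subsolution, supersolution or solution is one in $W^{2,p}$, with the relation holding almost everywhere. We use three results from [GT] on balls in $B_0$, for $L$ and for $L-k$ with $k>0$.

- The maximum principle, with the bound $\sup w\le\sup_{\partial}w^++C\|(Lw)^-\|_{L^n}$ (Thm. 9.1).
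- The unique solvability of the Dirichlet problem in $W^{2,s}$ for $1<s<\infty$, with bounded solution operator (Thm. 9.15, Lemma 9.17).
- Harnack's inequality for non-negative strong solutions of $Lw=0$ (Cor. 9.25).

A strong subsolution $w$ is a viscosity subsolution. Indeed, if a test function $\varphi$ had $L\varphi(x)<\lambda(x)$, then $w-\varphi-|\cdot-x|^4+\epsilon$ would violate the maximum principle on a small ball about $x$.

**Lemma 7.2.** *There is a constant $C$ with the following property. If $v\ge0$ and $Lv\le0$ strongly on $B_{4r}(x)\subset B_0$, then*

$$\Big(\frac1{|B_r|}\int_{B_r(x)}v^q\Big)^{1/q}\le C\,v(x')\qquad\text{for all }x'\in B_r(x).$$

**Proof.** Rescale so that $x=0$ and $r=1$. Let $w\ge0$ satisfy $Lw\le0$ on $B_4$ and $Lw=0$ on $B_{2\delta}(z)$, where $z\in B_1$ and $\delta\le1$. By Harnack's inequality, $w\ge w(z)/C$ on $\overline B_\delta(z)$. On $B_3(z)\setminus B_\delta(z)$, compare $w$ with

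$$C^{-1}w(z)\,\delta^\beta\big(|\cdot-z|^{-\beta}-3^{-\beta}\big),$$

which is a subsolution by (7.1). Since $|x'-z|<2$, we obtain

$$w(z)\le C\delta^{-\beta}w(x'). \tag{7.2}$$

Cover $B_4$ by a grid of cubes $K$ of diameter $\epsilon$, with centers $y_K$. Let $v_K$ solve $Lv_K=1_K\,Lv$ in $B_4$ with zero boundary values. Then $v=h+\sum v_K$ with $Lh=0$, and all the summands are non-negative.

Let $z\in B_1$. By (7.2), $h(z)\le Ch(x')$. If $|z-y_K|\ge\epsilon$, then (7.2) with $\delta=|z-y_K|/6$ gives

$$v_K(z)\le C|z-y_K|^{-\beta}v_K(x').$$

The number of remaining cubes is bounded in terms of $n$. Each contributes at most $C\|Lv\|_{L^n(K)}$, which tends to $0$ uniformly with $\epsilon$. Since $q\beta<n$, Minkowski's inequality gives

$$\|v\|_{L^q(B_1)}\le C\Big(h(x')+\sum v_K(x')\Big)+o(1)=Cv(x')+o(1).\qquad∎$$

**Lemma 7.3.** *Let $u$ be a viscosity subsolution near a closed ball $\overline B\subset B_0$, and let $g>u$ be smooth on $\overline B$. Then there is a strong subsolution $w$ on $B$ with $u\le w\le g$.*

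**Proof.** By (7.1), $K|x-x_0|^2-K'$ is a subsolution for large $K$ and $K'$. Taking the maximum with it, we may assume that $u$ is bounded. Choose $\epsilon>0$ with $u\le g-\epsilon$, and $k>0$ with $k\epsilon\ge\sup(Lg-\lambda)$. For bounded measurable $f$, let $w_f$ be the strong solution of

$$(L-k)w_f=\lambda-kf\ \text{ in }B,\qquad w_f=g-\epsilon\ \text{ on }\partial B .$$

Since $(L-k)g\le\lambda-ku$, we have $w_u\le g$.

We claim that $w_f\ge u$ whenever $f\ge u$ is continuous on $\overline B$. Granting this, let $f$ decrease to $u$. Then $w_f\to w_u$ uniformly, so $w_u\ge u$. Hence $Lw_u=\lambda+k(w_u-u)\ge\lambda$, and $w=w_u$ is the required function.

To prove the claim, put $f_0=\lambda-kf$. Then $(L-k)u\ge f_0$ in the viscosity sense. Take $w_j\in C^\infty(\overline B)$ converging to $w_f$ in $W^{2,p}$. The continuous functions $|(L-k)w_j-f_0|$ tend to $0$ in $L^n$. Majorize them by positive smooth functions $\gamma_j$ on the closure of a larger ball $B'$, with $\|\gamma_j\|_{L^n(B')}\to0$.

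By [CNS], there is a smooth convex $\zeta_j$ with $\det D^2\zeta_j=\gamma_j^n$ in $B'$ and $\zeta_j=0$ on $\partial B'$. Alexandrov's estimate $\sup|\zeta_j|\le C\|\gamma_j\|_{L^n}$ and convexity show that $\zeta_j\to0$ in $C^1(\overline B)$. The arithmetic-geometric mean inequality gives $\operatorname{tr}(aD^2\zeta_j)\ge\gamma_j/C_0$ for a constant $C_0$. Thus $\hat w_j=w_j-C_0\zeta_j$ satisfies

$$\hat w_j\to w_f\ \text{ uniformly},\qquad(L-k)\hat w_j\le f_0+o(1)\ \text{ on }B .$$

Let $m_j=\max_{\overline B}(u-\hat w_j)$. If it is attained on $\partial B$, then $m_j\le o(1)$. If it is positive and attained inside, then at that point

$$f_0\le(L-k)(\hat w_j+m_j)\le f_0+o(1)-km_j .$$

So $m_j\le o(1)$ in all cases, and $u\le w_f$. ∎

Letting $g$ decrease to $u$ gives strong subsolutions $w_j\ge u$ on $B$, uniformly bounded above, whose pointwise limit and upper limit both equal $u$. It follows that convex combinations of viscosity subsolutions are viscosity subsolutions.

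It also follows that if $u$ is a viscosity subsolution and $u\le M$ on $\overline B_{4r}(x)\subset B_0$, then for all $x'\in B_r(x)$,

$$\Big(\frac1{|B_r|}\int_{B_r(x)}(M-u)^q\Big)^{1/q}\le C\big(M-u(x')\big)+C(1+|M|)r^2. \tag{7.3}$$

For a strong subsolution, apply Lemma 7.2 to $M-u+C_1(1+|M|)(16r^2-|\cdot-x|^2)$. By (7.1), this satisfies $Lv\le0$ when $C_1$ is large. In general, use the $w_j$ and Fatou's lemma.

**Proof of Theorem 7.1(A).** By (7.3), $u$ is in $L^q$ near every point of the closure of $\{u>-\infty\}$. That closure is therefore open, so $u\in L^q_{\rm loc}$.

If $u(x)>-\infty$, take $x'=x$ and $M=\max_{\overline B_{4r}(x)}u$ in (7.3). As $r\to0$, the averages of $u$ over $B_r(x)$ tend to $u(x)$. Together with upper semi-continuity this gives $u=u^\sharp$.

Finally, let $\phi$ be as in Definition 5.1, with support in $B$. Since smooth functions are dense in $W^{2,2}(B)$,

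$$\int w_j\,L^*\phi=\int\phi\,Lw_j\ge\int\lambda\phi .$$

Let $j\to\infty$ and use dominated convergence. ∎

**Lemma 7.4.** *Let $u_j\in L^1_{\rm loc}(B)$ be viscosity subsolutions on a ball $B\subset B_0$, converging in $\mathcal D'(B)$ to $u$. Then $u$ is represented by a viscosity subsolution.*

**Proof.** Let $\chi_{x,r}$ be a standard mollifier supported in $B_r(x)$. By the Banach–Steinhaus Theorem, $|\langle u_j,\chi_{x,r}\rangle|\le Ar^{-N}$ for small $r$, uniformly in $j$ and locally uniformly in $x$. If $M\ge1$ and $u_j\le M$ on $\overline B_{4r}(x)$, then (7.3) gives

$$M-\langle u_j,\chi_{x,r}\rangle\le C\big(M-u_j(x)\big)+CMr^2 .$$

Hence, for small $r$, we have $u_j(x)\le\tau M+Ar^{-N}$ with a fixed $\tau\in(0,1)$.

Fix $z\in B$ and a small $\rho_0$, and put $m_j(\rho)=\max\{1,\max_{\overline B_\rho(z)}u_j\}$. Then

$$m_j(\rho)\le\tau\,m_j(\rho')+A'(\rho'-\rho)^{-N}\qquad\text{for }\rho<\rho'\le\rho_0 .$$

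Iterate along $\rho_0(1-\sigma^i/2)$, $i\ge0$, where $\tau<\sigma^N<1$. Since $m_j(\rho_0)$ is finite, this bounds $m_j(\rho_0/2)$ independently of $j$. So the $u_j$ are locally uniformly bounded above.

For fixed $x$ and $r$, the numbers $\sup_{B_r(x)}u_j\ge\langle u_j,\chi_{x,r}\rangle$ are bounded below. By (7.3), the $u_j$ are bounded in $L^q_{\rm loc}$, so $u\in L^q_{\rm loc}$ and $u_j\to u$ weakly. The upper limit $U$ of the $u_j$ is a viscosity subsolution, and $u\le U$ almost everywhere by Fatou's lemma.

Let $x$ be a Lebesgue point of $u$ with $U(x)>-\infty$. Along a subsequence, choose $x_j\to x$ with $u_j(x_j)\to U(x)$. Put $M=r+\max_{\overline B_{4r}(x)}U$. Then $u_j\le M$ on $\overline B_{4r}(x)$ for large $j$, and (7.3) gives in the limit

$$\frac1{|B_r|}\int_{B_r(x)}(M-u)\le C\big(M-U(x)\big)+C(1+|M|)r^2 .$$

As $r\to0$ we have $M\to U(x)$, so $U(x)\le u(x)$. Thus $u=U$ almost everywhere. ∎

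**Proof of Theorem 7.1(B).** Let $B$ be a ball about $x_0$ with $\overline B\subset B_0\cap V$, where $V$ is as in Definition 5.1. Let $\mathcal E$ be the separable Fréchet space of smooth functions on $\mathbf R^n$ supported in $\overline B$. Let $\mathcal S\subset\mathcal E'$ consist of the functionals whose restriction to $C^\infty_{\rm cpt}(B)$ is given by a locally integrable viscosity subsolution.

The set $\mathcal S$ is convex, and it is weak\* sequentially closed by Lemma 7.4. In the dual of a separable Fréchet space, a convex set with this property is weak\* closed. This is the Krein–Šmulian Theorem [S, IV.6.4], combined with the weak\* metrizability of equicontinuous sets.

Suppose $u\notin\mathcal S$. By the Hahn–Banach Theorem there are $\psi\in\mathcal E$ and $\kappa\in\mathbf R$ with

$$\langle u,\psi\rangle<\kappa\le\int w\psi\qquad\text{for all strong subsolutions }w\in W^{2,p}(B). \tag{7.4}$$

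Let $Rf$ solve $L(Rf)=f$ in $B$ with zero boundary values. Define $\phi\in L^2(B)$ by

$$\int\phi f=\int\psi\,Rf\qquad\text{for all }f\in L^2(B),$$

and extend $\phi$ by zero. Apply (7.4) to $w=R\lambda+h+Rf$, where $h\in W^{2,p}(B)$ solves $Lh=0$, and $f\ge0$ is in $L^p$. Scaling $h$ and $f$ gives

$$\int h\psi=0,\qquad\phi\ge0,\qquad\int\lambda\phi\ge\kappa .$$

Every $w\in C^\infty(\mathbf R^n)$ has the form $h+R(Lw)$ on $B$. Hence $\int\phi\,Lw=\int\psi w$, that is, $L^*\phi=\psi$. Definition 5.1 now gives $\langle u,\psi\rangle\ge\int\lambda\phi\ge\kappa$, contradicting (7.4).

So $u$ is represented on $B$ by a viscosity subsolution. By part (A), that subsolution is $u^\sharp$. ∎

## Appendix A. Formal Integral Submanifolds.

The following is the local form of Nagano's theorem [N], together with its counterpart for Taylor series. We include the standard proof.

**Lemma A.1.** *Let $\mathfrak g$ be a Lie algebra of smooth vector fields near $x_0$ whose values at $x_0$ span a subspace $W$ of dimension $d<n$. Then there is a $d$-dimensional submanifold $S$ through $x_0$ such that the normal component along $S$ of each $Z\in\mathfrak g$ vanishes to infinite order at $x_0$. If the fields are real-analytic, so is $S$.*

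**Proof.** Choose $Z_1,\dots,Z_d\in\mathfrak g$ whose values at $x_0$ form a basis of $W$. Let $S$ be the image of a small ball under

$$\Phi(y)=\exp\Big(\sum y_iZ_i\Big)x_0 .$$

Fix $y$, and let $\theta_t$ be the flow of $Y=\sum y_iZ_i$. For $Z\in\mathfrak g$, the vector

$$Z(t)=(d\theta_t)^{-1}Z(\theta_tx_0)\in T_{x_0}X$$

has $k$-th derivative $(\operatorname{ad}Y)^kZ(x_0)\in W$ at $t=0$. By variation of constants,

$$(d\theta_t)^{-1}(\partial_i\Phi)(ty)=\frac1t\int_0^tZ_i(\tau)\,d\tau .$$

So the Taylor coefficients of these vectors also lie in $W$. Since $\Lambda^{d+1}W=0$, the product

$$(Z\circ\Phi)\wedge\partial_1\Phi\wedge\dots\wedge\partial_d\Phi$$

vanishes to infinite order at $0$ along every line through $0$. Its Taylor series at $0$ is therefore zero. ∎
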